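\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{prb}[thm]{Problem}
\newtheorem{cas}{Case}
\newenvironment{proof}{\noindent\underline{Proof}:}{\hfill$\Box$\par\medskip}

\title{Tight Cuts and the Complexity of Conformal Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $J$ is a \emph{conformal minor} of a graph $G$ if $G$ contains a
bisubdivision $H$ of $J$ such that $G-V(H)$ has a perfect matching. Ordinary
minors and topological minors can be detected in time $f(J)\,n^{O(1)}$. We show
that conformal minors and matching minors cannot, unless
$\mathrm{FPT}=\mathrm{W}[1]$. This holds even if both graphs are planar and
subcubic, or both are bipartite and subcubic. For conformal minors it also holds
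if both are bricks, or both are braces. Under the Exponential Time Hypothesis,
the exponent of $n$ must grow at least linearly with the order of $J$. The proof
uses the uniqueness of the tight cut decomposition to control the positions of
the branch vertices.
\end{abstract}

\section{Introduction}

Graphs are finite and loopless, and parallel edges are allowed. Terms not defined
here may be found in~\cite{LM}. The colour classes of a bipartite graph are
called \emph{black} and \emph{white}.

A connected graph with at least one edge is \emph{matching covered} if every edge
lies in a perfect matching. For a set $X$ of vertices, the \emph{cut}
$\partial(X)$ consists of the edges with exactly one end in $X$. Its
\emph{shores} are $X$ and the complement of $X$. Shrinking one shore to a single
vertex gives a \emph{contraction} of the cut. A cut is \emph{tight} if every
perfect matching contains exactly one of its edges, and \emph{trivial} if one of
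its shores is a single vertex. A matching covered graph whose tight cuts are all
trivial is a \emph{brace} if it is bipartite and a \emph{brick} if it is not.

We need the following known facts.

\begin{pro}[see \cite{CFLLZ,Lov87,LM}]\label{pro:tight}
Let $C$ be a tight cut of a matching covered graph $G$. Both shores of $C$ induce
connected subgraphs. Both contractions of $C$ are matching covered, and they are
bipartite if $G$ is. A tight cut of $G$ that is a cut of one of these
contractions is tight in that contraction.
\end{pro}

Repeatedly replacing a graph by the two contractions of a nontrivial tight cut
produces a list of bricks and braces.

\begin{thm}[Lov\'asz \cite{Lov87}]\label{thm:unique}
Up to multiple edges, this list does not depend on the cuts chosen.
\end{thm}

For a simple brick or brace $K$ of order at least four, let $m_K(G)$ be the
number of members of the list whose underlying simple graph is isomorphic to $K$.
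If $G_1$ and $G_2$ are the contractions of any tight cut of $G$, then
\begin{equation}\label{eq:add}
m_K(G)=m_K(G_1)+m_K(G_2).
\end{equation}
Since shores of tight cuts are connected, $m_K(G)>0$ implies that $K$ is a minor
of $G$.

\begin{thm}[\cite{ELP}; see also \cite{LM}]\label{thm:char}
A graph of order at least four is a brick if and only if it is $3$-connected and
has a perfect matching after the deletion of any two vertices. Let $G$ be a
connected bipartite graph with $p\ge3$ vertices of each colour. Then $G$ is
matching covered if and only if $|N(X)|\ge|X|+1$ for every black set $X$ with
$1\le|X|\le p-1$. It is a brace if and only if $|N(X)|\ge|X|+2$ for every black
set $X$ with $1\le|X|\le p-2$.
\end{thm}

\subsection{Conformal minors}

A subgraph $H$ of $G$ is \emph{conformal} if $G-V(H)$ has a perfect matching. A
\emph{bisubdivision} of $J$ is obtained by replacing each edge of $J$ by a path of
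odd length. These paths \emph{represent} the edges of $J$, and their ends, the
\emph{branch vertices}, represent the vertices of $J$. We call $J$ a
\emph{conformal minor} of $G$ if some conformal subgraph of $G$ is a
bisubdivision of $J$. For subcubic matching covered $J$ and matching covered $G$,
this is equivalent to $J$ being a \emph{matching minor} of $G$ in the sense of
Norine and Thomas; see~\cite{KLLN}.

Several basic theorems on matching covered graphs concern this relation.
Lov\'asz~\cite{Lov83} proved that every nonbipartite matching covered graph has
$K_4$ or the triangular prism $\overline{C_6}$ as a conformal minor.
Little~\cite{Little} proved that a bipartite matching covered graph is Pfaffian
if and only if $K_{3,3}$ is not a conformal minor of it. This leads to the
following problem.

\begin{prb}\label{prb}
Given matching covered graphs $G$ and $J$, how efficiently can one decide whether
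$J$ is a conformal minor of $G$?
\end{prb}

Polynomial algorithms are known for $K_{3,3}$ in bipartite graphs
\cite{McC,RST}, and for $K_4$ and $\overline{C_6}$ in planar graphs~\cite{KM}.
Giannopoulou, Kreutzer and Wiederrecht~\cite{GKW} gave one for each fixed planar
matching minor in bipartite graphs, with an exponent that depends on the minor.
Their work is part of a programme to extend the theory of graph minors to
matching minors; see also~\cite{GW}.

\subsection{The dependence on the pattern}

Write $n:=|V(G)|$ and $h:=|V(J)|$. Whether $J$ is a minor of $G$ can be decided in
time $f(J)\,n^3$~\cite{RS}, and the same is true for topological
minors~\cite{GKMW}. In planar graphs, even the directed disjoint paths problem is
fixed-parameter tractable~\cite{CMPP}. We show that conformal minors admit no
such algorithm, even in the plane, under standard complexity assumptions. Below,
ETH denotes the Exponential Time Hypothesis and $f$ is an arbitrary computable
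function.

\begin{thm}[Main Theorem]\label{thm:main}
Consider the problem of deciding whether a simple cubic matching covered graph
$J$ is a conformal minor, or equivalently a matching minor, of a subcubic
matching covered graph $G$.
\begin{enumerate}
\item[\rm(i)] Restricted to planar $G$ and $J$, the problem is $\mathrm{W}[1]$-hard
with parameter $h$. Unless ETH fails, it has no algorithm running in time
$f(h)\,n^{o(\sqrt h)}$.
\item[\rm(ii)] The same conclusions hold for the restriction to bipartite $G$ and $J$.
\item[\rm(iii)] Unless ETH fails, the unrestricted problem has no algorithm running
in time $f(h)\,n^{o(h)}$.
\end{enumerate}
\end{thm}

Many questions about matching covered graphs become easier after reduction to
bricks and braces. This one stays hard.

\begin{cor}\label{cor:bricks}
Conformal minor testing is $\mathrm{W}[1]$-hard with parameter $h$ when $G$ and
$J$ are both simple bricks, and also when they are both simple braces. Unless ETH
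fails, it has no $f(h)\,n^{o(h)}$ algorithm in the first case and no
$f(h)\,n^{o(\sqrt h)}$ algorithm in the second.
\end{cor}

These results fall short of a full answer to Problem~\ref{prb}. They do not decide
whether there is a polynomial algorithm for each fixed $J$. They show that the
exponents of such algorithms would have to be unbounded.

The closest earlier results concern paths with prescribed ends.
Slivkins~\cite{Sliv} proved that the disjoint paths problem in acyclic digraphs is
$\mathrm{W}[1]$-hard. This transfers directly to disjoint alternating paths with
prescribed ends. Chitnis~\cite{Chit} obtained a tight lower bound for
edge-disjoint paths in planar acyclic digraphs, and we use his idea of encoding a
grid tiling by monotone paths. A conformal minor has no prescribed ends, and a
cubic pattern cannot locate its vertices by their degrees. We locate them by
counting bricks and braces. The restriction of tight cuts to conformal subgraphs,
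on which the count rests, was used earlier by Kothari and Murty~\cite{KM}.

Section~\ref{sec:ing} develops the tools, and Section~\ref{sec:proof} contains
the proofs of the Main Theorem and of Corollary~\ref{cor:bricks}.

\section{Ingredients}\label{sec:ing}

This section has three lemmas. The first two translate conformal minors into
bisubdivisions whose black branch vertices are confined to given sets. The third
describes the problem from which we reduce.

Let $K$ be a simple cubic brick or brace, let $z$ be a fixed vertex of $K$, and
let $v$ be a vertex of degree three in another graph. To \emph{mark $v$ with $K$},
replace $v$ by a copy of $K-z$, and attach the three edges formerly at $v$ to the
three neighbours of $z$, one to each. The vertex set of the copy is a
\emph{$K$-marker}. This operation is a splicing, so it preserves the property of
being matching covered~\cite{LM}. It preserves planarity if $K$ is planar, and
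bipartiteness if $K$ is bipartite.

We use two choices of a pair $(A,B)$ of graphs:
\[
\text{the bricks }(K_4,\overline{C_6})
\qquad\text{and}\qquad
\text{the braces }(K_{3,3},M_{10}).
\]
Here $M_{10}$ is the M\"obius ladder, a cycle of length ten with its five long
diagonals. Both bricks are planar and both braces are nonplanar. In each pair,
$A$ is smaller than $B$. Marking with $A$ does not depend on the order in which
the three edges are attached.

The first two lemmas share the following setting.
\begin{itemize}
\item $G_0$ is a bipartite graph with a perfect matching. The sets $X_A$ and $X_B$
are disjoint sets of black vertices of degree three in $G_0$.
\item $J_0$ is a simple connected cubic bipartite graph. Its black vertices are
partitioned into sets $Y_A$ and $Y_B$, with $|Y_B|=|X_B|$.
\item If $(A,B)$ is the pair of braces, then $G_0$ and $J_0$ are planar.
\item $G$ arises from $G_0$ by marking the vertices of $X_A$ with $A$ and those of
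$X_B$ with $B$. The graph $J$ arises from $J_0$, $Y_A$ and $Y_B$ in the same way.
\end{itemize}
The graph $J$ is simple, cubic and matching covered. A \emph{placement} is a
conformal bisubdivision of $J_0$ in $G_0$ such that the vertices of $Y_A$ are
represented in $X_A$ and those of $Y_B$ are represented in $X_B$. In a placement,
every branch vertex has the colour of the vertex that it represents, and every
vertex of $X_B$ is a branch vertex.

\begin{exa}
It matters that only black vertices are marked. If both vertices of the bipartite
graph with two vertices and three parallel edges are marked with $K_4$, the result
is $\overline{C_6}$. In that graph the cut around a marker is not tight.
\end{exa}

\begin{lem}\label{lem:down}
If $J$ is a conformal minor of $G$, then there is a placement.
\end{lem}

\begin{proof}
Delete from $G$ the white vertices of $G_0$. The components that remain are the
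markers and the unmarked black vertices. They all have odd order, and there are as
many of them as there are white vertices. Hence $\partial(S)$ is tight for each
marker $S$ of $G$. The same argument applies to $J$.

No matching covered subgraph of $G_0$ or $J_0$ has $A$ or $B$ in its list of
bricks and braces. For the pair of bricks this follows from bipartiteness, and for
the pair of braces it follows from planarity. So (\ref{eq:add}) gives
$m_A(J)=|Y_A|$ and $m_B(J)=|Y_B|$.

Let $H$ be a conformal bisubdivision of $J$ in $G$, and let $L$ be a perfect
matching of $G-V(H)$. The graph $H$ is matching covered. If an edge $ab$ is
replaced by a path $auvb$, then $\partial(\{a,u,v\})$ is tight. Its contractions
are the original graph and a $4$-cycle with multiple edges. Therefore
\begin{equation}\label{eq:count}
m_A(H)=|Y_A| \qquad\text{and}\qquad m_B(H)=|Y_B|.
\end{equation}

\medskip\noindent\underline{The markers give tight cuts of $H$.}
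Let $S$ be a marker that meets $H$. Since $H$ is connected and has more than $|S|$
vertices, it has an edge in $\partial(S)$. That edge lies in a perfect matching of
$H$. The union of $L$ with any perfect matching of $H$ is a perfect matching of
$G$. It follows that $L$ has no edge in $\partial(S)$, and that $S\cap V(H)$ is a
shore of a tight cut of $H$.

Shrink all these shores. The result is a matching covered subgraph $H_0$ of $G_0$.
The edges of $L$ that are not inside markers form a perfect matching of
$G_0-V(H_0)$, so $H_0$ is conformal. Let $H_S$ be obtained from $H$ by shrinking
$V(H)-S$. By (\ref{eq:add}),
\[
m_K(H)=\sum_S m_K(H_S)\qquad\text{for }K\in\{A,B\}.
\]
If $S$ is a $K$-marker, then $H_S$ is a subgraph of $K$. Call $S$ \emph{full} if
$H_S=K$.

The graph $B$ is a minor of $H_S$ only if $S$ is a full $B$-marker. As
$|Y_B|=|X_B|$, (\ref{eq:count}) shows that all $B$-markers are full. They then
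contribute nothing to $m_A(H)$. An $A$-marker contributes one if it is full and
nothing otherwise. So exactly $|Y_A|$ of the $A$-markers are full.

\medskip\noindent\underline{The full markers represent the markers of $J$.}
A cycle of $J$ that is not inside a marker contracts to a cycle of $J_0$. That
cycle has at least four edges and at least two black vertices. The original cycle
uses at least one edge inside each marker that it visits, and at least two if the
markers are bipartite. So its length is at least six for the pair of bricks, and
at least eight for the pair of braces.

On the other hand, $K-z$ is connected and each of its edges lies on a short cycle.
For the two bricks, length at most four suffices. For the two braces, length at
most six suffices: $K_{3,3}-z=K_{2,3}$, and $M_{10}-z$ is a ladder with four rungs
together with one further vertex on a $6$-cycle. Consequently every copy of $A-z$
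or $B-z$ in $J$ lies inside a marker.

Every vertex of a full $K$-marker has degree three in $H$, so the marker
represents a copy of $K-z$ in $J$. Comparing orders and numbers, we see that the
full $B$-markers represent exactly the $B$-markers of $J$. The full $A$-markers
are disjoint from these, so they represent exactly the $A$-markers of $J$.

\medskip\noindent\underline{The graph $H_0$ is a placement.}
Each component of $H$ minus its full markers is a tree that contains exactly one
branch vertex. A marker that is not full meets $H$ in a subtree of one of these
trees, or not at all. Hence $H_0$ is a subdivision of $J_0$ in which $Y_A$ is
represented in $X_A$ and $Y_B$ is represented in $X_B$.

It remains to check parities. Delete from $H_0$ the representatives of
$Y_A\cup Y_B$, which are black. There remains one tree for each white vertex of
$J_0$. In such a tree the white vertices outnumber the black ones by one if its
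branch vertex is white, and by two if it is black. Both $H_0$ and $J_0$ have
colour classes of equal size, so the total excess equals the number of trees. Thus
all these branch vertices are white, and every path that represents an edge of
$J_0$ is odd.
\end{proof}

A placement is \emph{consistent} if, for each $y\in Y_B$, the three edges at $y$
and the corresponding edges at its representative were attached to corresponding
vertices of $B-z$.

\begin{lem}\label{lem:up}
If there is a consistent placement, then $J$ is a conformal minor of $G$.
\end{lem}

\begin{proof}
Let $H_0$ be the placement and let $L_0$ be a perfect matching of $G_0-V(H_0)$.
Replace each marked branch vertex by its whole marker. Any other marked vertex of
$H_0$ lies in $X_A$ and has degree two in $H_0$. Replace it by a path of length
two in its marker that joins the two relevant attachments. This path covers a
triangle completely, and it leaves two adjacent vertices of $K_{2,3}$, which we
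match to each other. We obtain a bisubdivision of $J$.

A marked vertex outside $H_0$ is covered by an edge of $L_0$. The corresponding
edge of $A$ lies in a perfect matching of $A$, which matches the rest of the
marker. So the bisubdivision is conformal.
\end{proof}

We now turn to the source of the reductions. An instance of \textsc{Grid Tiling
with $\le$} consists of integers $k$ and $q$ and sets
$S_{ij}\subseteq\{1,\dots,q\}^2$ for $1\le i,j\le k$. The task is to choose
$(\alpha_{ij},\beta_{ij})\in S_{ij}$ so that $\alpha_{ij}\le\alpha_{i+1,j}$ and
$\beta_{ij}\le\beta_{i,j+1}$ whenever the indices are in range. We may assume
$k\ge2$.

\begin{thm}[see {\cite[Section 14.4]{book}}]\label{thm:tiling}
\textsc{Grid Tiling with $\le$} is $\mathrm{W}[1]$-hard with parameter $k$. Unless
ETH fails, it has no algorithm running in time $f(k)\,q^{o(k)}$.
\end{thm}

Let $N:=k(q+1)$. Let $\Gamma$ be the acyclic digraph on
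$\{0,\dots,N\}^2-\{(0,0),(N,N)\}$ whose arcs go one step east or one step north.
Points are compared coordinatewise. For $1\le i\le k$, put
\[
\ell_i:=(i-1)(q+1)+1,\qquad r_i:=i(q+1)-1,\qquad I_i:=\{\ell_i,\dots,r_i\}.
\]
The rows and columns whose index is a multiple of $q+1$ are \emph{spare}. The
\emph{terminals} are
\[
a_j:=(0,\ell_j),\quad a_j':=(N,r_j),\quad c_i:=(\ell_i,0),\quad c_i':=(r_i,N).
\]
Each pair $(\alpha,\beta)\in S_{ij}$ defines the \emph{candidate}
$(\ell_i-1+\beta,\ \ell_j-1+\alpha)$, a point of $I_i\times I_j$.

\begin{lem}\label{lem:grid}
The instance has a solution if and only if there are candidates $p_{ij}$ such that,
for all $i$ and $j$,
\begin{equation}\label{eq:chains}
a_j\le p_{1j}\le\dots\le p_{kj}\le a_j'
\qquad\text{and}\qquad
c_i\le p_{i1}\le\dots\le p_{ik}\le c_i'.
\end{equation}
In that case $\Gamma$ has directed paths $R_j$ from $a_j$ to $a_j'$ and $C_i$ from
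$c_i$ to $c_i'$ with the following properties. The paths $R_j$ are pairwise
disjoint, and so are the paths $C_i$. The only common vertex of $R_j$ and $C_i$ is
$p_{ij}$. None of the paths turns at a candidate.
\end{lem}

\begin{proof}
The outer inequalities in (\ref{eq:chains}) force $p_{ij}\in I_i\times I_j$, so
$p_{ij}$ comes from a pair in $S_{ij}$. For such points, the remaining
inequalities say exactly that $\alpha_{ij}\le\alpha_{i+1,j}$ and
$\beta_{ij}\le\beta_{i,j+1}$.

Given the points $p_{ij}$, let $R_j$ cross the block $I_i\times I_j$ horizontally
through $p_{ij}$, and let it move north only along spare columns. Let $C_i$ cross
the same block vertically through $p_{ij}$, and let it move east only along spare
rows. The inequalities (\ref{eq:chains}) make this possible. The path $R_j$ stays
in the rows of $I_j$ and the path $C_i$ stays in the columns of $I_i$. The stated
properties follow.
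\end{proof}

We close the section with two constructions.

For a digraph $D$, possibly with loops, define a bipartite graph $\mathcal B(D)$ as
follows. Each vertex $p$ gives a black vertex $p^-$, a white vertex $p^+$ and an
edge $p^-p^+$. Each arc from $p$ to $p'$ gives an edge from $p^+$ to $(p')^-$. The
edges $p^-p^+$ form a perfect matching $M_D$, and $M_D$-alternating paths and
cycles correspond to directed paths and cycles. So $M_D$ is the only perfect
matching if $D$ is acyclic, and $\mathcal B(D)$ is matching covered if $D$ is
strongly connected. If $D$ is drawn in the plane with the entering arcs
consecutive around each vertex, then $\mathcal B(D)$ is planar.

A \emph{bead} is the cube with one edge deleted. Its two vertices of degree two,
one black and one white, are its \emph{ends}, and they are at distance three. A
bead is $2$-connected, and each of its edges lies on a $4$-cycle. It has a perfect
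matching, and so does the graph obtained by deleting its ends.

Let $xy$ be an edge with $x$ white and $y$ black. To \emph{thread $t$ beads} on
$xy$, delete the edge and add a \emph{chain} of $t$ beads. Join $x$ to the black
end of the first bead, the white end of each bead to the black end of the next,
and the white end of the last bead to $y$. These $t+1$ edges are the
\emph{links}. Threading preserves bipartiteness and planarity. Applied to a
matching covered graph other than $K_2$, it gives a matching covered graph.

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}
Fix an instance of \textsc{Grid Tiling with $\le$}. In each case we construct, in
polynomial time, graphs $G$ and $J$ such that $J$ is a conformal minor of $G$ if
and only if the instance has a solution. The order of $J$ is $\Theta(k^2)$ in the
first case and $\Theta(k)$ in the second. The assertions then follow from
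Theorem~\ref{thm:tiling}.

\begin{cas}
Parts {\rm(i)} and {\rm(ii)}.
\end{cas}
Let $D$ be obtained from $\Gamma$ by adding $2k$ \emph{return arcs}
\[
e_i:\ c_i'\to a_{k+1-i},\qquad e_{k+j}:\ a_j'\to c_{k+1-j}
\qquad(1\le i,j\le k).
\]
Draw the first $k$ of them nested around the north-west corner, and the others
nested around the south-east corner. At each vertex, arcs then enter from the west
or south and leave to the east or north. So $\mathcal B(D)$ is planar and
subcubic.

Every vertex of $\Gamma$ can be reached from $a_1$ or $c_1$, and can reach $a_k'$
or $c_k'$. These four terminals lie on a closed walk
$a_1\to\dots\to a_k'\to c_1\to\dots\to c_k'\to a_1$ of $D$. Hence $D$ is strongly
connected and $\mathcal B(D)$ is matching covered.

Let $D_0$ be the grid on $\{1,\dots,k\}^2$, with arcs directed east and north,
together with the return arcs
\[
e_i:\ (i,k)\to(1,k+1-i),\qquad e_{k+j}:\ (k,j)\to(k+1-j,1).
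\]
The graph $\mathcal B(D_0)$ is connected, planar and cubic.

For $t=1,\dots,2k$, thread $t$ beads on the edge $e_t$, both in $\mathcal B(D)$ and
in $\mathcal B(D_0)$. Call the resulting graphs $G_0$ and $J_0$. The graph $J_0$ is
simple and has $\Theta(k^2)$ vertices. Let $X_B$ and $Y_B$ be the sets of black
vertices in the beads of $G_0$ and $J_0$. Let
\[
X_A:=\{p^-: p\text{ is a candidate}\},\qquad Y_A:=\{u^-:u\in V(D_0)\}.
\]
Form $G$ and $J$ as in Section~\ref{sec:ing}, marking corresponding vertices of
corresponding beads in the same way. With the pair of bricks, $G$ and $J$ are
planar. With the pair of braces, they are bipartite. In both cases they are
matching covered, $G$ is subcubic and $J$ is cubic.

\medskip\noindent\underline{A solution gives a conformal minor.}
The paths of Lemma~\ref{lem:grid} and the return arcs form a subdivision $D_1$ of
$D_0$ in $D$, in which $p_{ij}$ represents $(i,j)$. Then $\mathcal B(D_1)$ is a
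bisubdivision of $\mathcal B(D_0)$. It is conformal in $\mathcal B(D)$, because
$M_D$ matches its complement. After the beads are threaded, it becomes a
consistent placement. By Lemma~\ref{lem:up}, $J$ is a conformal minor of $G$.

\medskip\noindent\underline{A conformal minor gives a solution.}
By Lemma~\ref{lem:down}, there is a placement $H_0$. Every vertex of $X_B$ is a
branch vertex, so $H_0$ contains all the edges of the beads and all the links,
except possibly the last link of a chain. Since $H_0$ has no bridge, it contains
the last links too. Thus all vertices of the beads are branch vertices.

Each bead of $G_0$ therefore represents a $2$-connected subgraph of $J_0-Y_A$ on
eight vertices. Every edge of $J_0-Y_A$ outside the beads is a link and is a bridge
of $J_0-Y_A$. So the beads of $G_0$ represent the beads of $J_0$, and consecutive
beads represent consecutive beads. The chains in each graph have lengths
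$1,\dots,2k$. Starting with the longest and working downwards, we find that the
chain of length $t$ in $G_0$ represents the chain of length $t$ in $J_0$. Colours
are preserved, so the two chains have the same direction.

Undo the threading. We obtain a conformal bisubdivision $H_1$ of $\mathcal B(D_0)$
in $\mathcal B(D)$ that preserves colours. For each $t$, the edge $e_t$ of
$\mathcal B(D)$ lies on the path representing the edge $e_t$ of $\mathcal B(D_0)$,
in an odd-numbered position.

Define a perfect matching of $H_1$ by taking the odd-numbered edges of the paths
that represent edges of $M_{D_0}$, and the even-numbered edges of all other paths.
It contains no $e_t$. Add a perfect matching of $\mathcal B(D)-V(H_1)$, which
contains no $e_t$ either. The union is a perfect matching of $\mathcal B(\Gamma)$.
Since $\Gamma$ is acyclic, it equals $M_\Gamma$.

For $u\in V(D_0)$, the vertex $u^-$ is represented by $p_u^-$ for some candidate
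$p_u$. Consider an arc of $D_0$ from $u$ to $v$. The paths representing $u^-u^+$
and $u^+v^-$ together form an $M_\Gamma$-alternating walk. This gives a directed
walk in $D$ from $p_u$ to $p_v$. If the arc is a grid arc, the walk uses no return
arc, and so $p_u\le p_v$. If the arc is $e_t$, the walk uses $e_t$ once and no
other return arc. Then $p_u$ is at most the tail of $e_t$, and the head of $e_t$ is
at most $p_v$. These are precisely the inequalities (\ref{eq:chains}). By
Lemma~\ref{lem:grid}, the instance has a solution.

\begin{cas}
Part {\rm(iii)}.
\end{cas}
Split each candidate of $\Gamma$ into two vertices. One receives its two
horizontal arcs and the other its two vertical arcs. Call the resulting acyclic
digraph $\Gamma'$. Put $m:=2k$, and list the pairs $(a_j,a_j')$ and $(c_i,c_i')$ as
$(s_1,t_1),\dots,(s_m,t_m)$. A \emph{linkage} is a family of $m$ disjoint directed
paths in $\Gamma'$ in which the $r$th path runs from $s_r$ to $t_r$.

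If the instance has a solution, the paths of Lemma~\ref{lem:grid} give a linkage.
Conversely, project a linkage to $\Gamma$. The path from $a_j$ to $a_j'$ and the
path from $c_i$ to $c_i'$ cross the square in different directions, so they share a
vertex $p_{ij}$. By monotonicity, $p_{ij}\in I_i\times I_j$. The two paths are
disjoint in $\Gamma'$, so $p_{ij}$ is a candidate. Monotonicity also gives
(\ref{eq:chains}). Thus a linkage exists if and only if the instance has a
solution.

Take a cycle $u_1v_1u_2v_2\dots u_mv_m$, with each $u_r$ white and each $v_r$
black. Call these vertices \emph{ports}. Thread two beads on $u_1v_1$, three on
$v_1u_2$, and one on each other edge. The resulting graph $F$ has a perfect
matching and $\Theta(k)$ vertices. For a permutation $\sigma$ of $\{1,\dots,m\}$,
let $F_\sigma$ be obtained from $F$ by adding the edges $u_rv_{\sigma(r)}$.

\medskip\noindent\underline{If $F_\sigma\cong F_{\mathrm{id}}$ then $\sigma=\mathrm{id}$.}
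The added edges form a matching, and the ends of a bead are at distance three. So
every $4$-cycle of $F_\sigma$ lies in a bead. The ports are therefore the vertices
on no $4$-cycle, and the added edges are the edges between ports. It follows that
an isomorphism from $F_\sigma$ to $F_{\mathrm{id}}$ is an automorphism of $F$. It
induces an automorphism of the original cycle that preserves the number of beads
on each edge. Such an automorphism fixes every port, so $\sigma=\mathrm{id}$.

\medskip
Let $J_0:=F_{\mathrm{id}}$. Let $G_0$ be the disjoint union of $F$ and
$\mathcal B(\Gamma')$, with the additional edges $u_rs_r^-$ and $t_r^+v_r$ for
$1\le r\le m$. Then $G_0$ is bipartite and subcubic, and it has a perfect matching.
Let both $X_A$ and $Y_A$ be the set of black vertices of $F$, and let
$X_B=Y_B=\emptyset$. Form $G$ and $J$ using the pair of bricks.

A linkage gives, together with $F$, a placement whose complement is matched by
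$M_{\Gamma'}$. It is consistent because $Y_B$ is empty. By Lemma~\ref{lem:up}, $J$
is then a conformal minor of $G$.

Conversely, suppose that $J$ is a conformal minor of $G$, and let $H_0$ be a
placement given by Lemma~\ref{lem:down}. Since $|X_A|=|Y_A|$, every black vertex of
$F$ is a branch vertex. So $F$ is a subgraph of $H_0$. Each white vertex of $F$ has
at least two neighbours that are black branch vertices, so it is a branch vertex
as well. This accounts for all the branch vertices.

The rest of $H_0$ consists of $m$ disjoint odd paths through $\mathcal B(\Gamma')$,
joining $u_r$ to $v_{\sigma(r)}$ for some permutation $\sigma$. Then
$F_\sigma\cong J_0$, and so $\sigma=\mathrm{id}$. The even-numbered edges of these
paths, together with a perfect matching of $G_0-V(H_0)$, form a perfect matching of
$\mathcal B(\Gamma')$. This matching is $M_{\Gamma'}$, because $\Gamma'$ is
acyclic. Hence the paths correspond to a linkage.

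Finally, we may take the host to be matching covered. Delete from $G$ the edges
that lie in no perfect matching. Since $J$ is matching covered, it is a conformal
minor of $G$ if and only if it is a conformal minor of one of the remaining
components. These components are subcubic and matching covered, and an algorithm
may be run on each of them. This proves (iii) and completes the proof of the Main
Theorem.
\end{proof}

\noindent\underline{Proof of Corollary~\ref{cor:bricks}}:
Let $G$ and $J$ be simple matching covered graphs as constructed above. Thus $G$ is
subcubic and $h>8$, and we may assume $n\ge h$. To each of them add two adjacent
vertices, joined to all the old vertices. Call the results $G'$ and $J'$.

The graph $G'$ is $3$-connected. Fix a perfect matching of $G$ and delete any two
vertices from $G'$. The old vertices that lose their partners can be matched to
the surviving new vertices. If no old vertex loses its partner, then the new
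vertices are either both deleted or can be matched to each other. By
Theorem~\ref{thm:char}, $G'$ is a brick. Likewise $J'$ is a brick.

If $G$ and $J$ are bipartite, we may instead add one black and one white vertex,
each joined to all vertices of the opposite colour. A nonempty set of old black
vertices gains one neighbour, and the new black vertex is adjacent to every white
vertex. By Theorem~\ref{thm:char}, $G'$ and $J'$ are then braces.

In either construction, a conformal bisubdivision of $J$ in $G$ extends to one of
$J'$ in $G'$ by adding the two new vertices. Conversely, consider a conformal
bisubdivision of $J'$ in $G'$. The new vertices of $J'$ have degree greater than
five, whereas the old vertices of $G'$ have degree at most five. So the new
vertices of $J'$ are represented by the new vertices of $G'$. Delete them, together
with the interiors of the paths that represent their incident edges. These
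interiors are paths of even order, so they have perfect matchings. What remains is
a conformal bisubdivision of $J$ in $G$.

The order of the pattern has increased by two. The assertions for bricks now
follow from parts (i) and (iii) of the Main Theorem, and those for braces from
part (ii). \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{CFLLZ} G.~Chen, X.~Feng, F.~Lu, C.~L. Lucchesi, L.~Zhang, Laminar tight
cuts in matching covered graphs, J. Combin. Theory Ser. B 150 (2021) 177--194.

\bibitem{Chit} R.~Chitnis, A tight lower bound for edge-disjoint paths on planar
DAGs, SIAM J. Discrete Math. 37 (2023).

\bibitem{book} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx,
M.~Pilipczuk, M.~Pilipczuk, S.~Saurabh, Parameterized Algorithms, Springer, 2015.

\bibitem{CMPP} M.~Cygan, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, The planar directed
$k$-vertex-disjoint paths problem is fixed-parameter tractable, FOCS 2013.

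\bibitem{ELP} J.~Edmonds, L.~Lov\'asz, W.~R. Pulleyblank, Brick decompositions and
the matching rank of graphs, Combinatorica 2 (1982) 247--274.

\bibitem{GKW} A.~C. Giannopoulou, S.~Kreutzer, S.~Wiederrecht, Excluding a planar
matching minor in bipartite graphs, arXiv:2106.00703.

\bibitem{GW} A.~C. Giannopoulou, S.~Wiederrecht, Two disjoint alternating paths in
bipartite graphs, arXiv:2110.02013.

\bibitem{GKMW} M.~Grohe, K.~Kawarabayashi, D.~Marx, P.~Wollan, Finding topological
subgraphs is fixed-parameter tractable, STOC 2011.

\bibitem{KLLN} N.~Kothari, O.~Lee, C.~L. Lucchesi, C.~Nunes da Silva, Cubic graphs,
$S$-minors and conformal minors, arXiv:2606.04173.

\bibitem{KM} N.~Kothari, U.~S.~R. Murty, $K_4$-free and $\overline{C_6}$-free
planar matching covered graphs, J. Graph Theory 82 (2016) 5--32.

\bibitem{Little} C.~H.~C. Little, A characterization of convertible
$(0,1)$-matrices, J. Combin. Theory Ser. B 18 (1975) 187--208.

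\bibitem{Lov83} L.~Lov\'asz, Ear-decompositions of matching-covered graphs,
Combinatorica 3 (1983) 105--117.

\bibitem{Lov87} L.~Lov\'asz, Matching structure and the matching lattice,
J. Combin. Theory Ser. B 43 (1987) 187--222.

\bibitem{LM} C.~L. Lucchesi, U.~S.~R. Murty, Perfect Matchings: A Theory of
Matching Covered Graphs, Springer, 2024.

\bibitem{McC} W.~McCuaig, P\'olya's permanent problem, Electron. J. Combin. 11
(2004) R79.

\bibitem{RS} N.~Robertson, P.~D. Seymour, Graph minors. XIII. The disjoint paths
problem, J. Combin. Theory Ser. B 63 (1995) 65--110.

\bibitem{RST} N.~Robertson, P.~D. Seymour, R.~Thomas, Permanents, Pfaffian
orientations, and even directed circuits, Ann. of Math. 150 (1999) 929--975.

\bibitem{Sliv} A.~Slivkins, Parameterized tractability of edge-disjoint paths on
directed acyclic graphs, SIAM J. Discrete Math. 24 (2010) 146--157.

\end{thebibliography}

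\end{document}
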